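\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\H{\mathbb{H}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\P{\mathbb{P}}
\def\M{\mathcal{M}}
\def\W{\mathcal{W}}
\def\SL{\mathrm{SL}(2,\mathbb{Z})}
\def\GL{\mathrm{GL}(2,\mathbb{Z})}
\def\Re{\mathrm{Re}}

\begin{document}

\title[The Lyapunov exponent of a modular function]{Short proofs for the Lyapunov exponent\\ of a modular function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bengoechea, Herrero and Imamo\={g}lu used the cycle integrals of a modular function $f$ to define a $\GL$-invariant Lyapunov exponent $\Lambda_f$. They showed that its image is the interval from $0$ to its value at the golden ratio, and that on the Markov irrationalities it gives a continuous, decreasing and convex function of the Farey parameter. We give a short, self-contained proof of these results in full generality. Invariance and the description of the image come from writing $\Lambda_f$ as the average of a continuous function on a shift space. Convexity comes from a triangle inequality for cycle integrals, which follows from an exact formula for its defect and a two-line induction.
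\end{abstract}

\maketitle

\section{Introduction}

Spalding and Veselov \cite{SV17} measured the growth of the matrices along a path in the Farey tree by a Lyapunov exponent. They determined its range and showed that it is convex on the Markov irrationalities. Earlier, Kaneko \cite{Kan09} had observed that the same irrationalities play a special role for the cycle integrals of the $j$ function. The two subjects were brought together by Bengoechea, Herrero and Imamo\={g}lu \cite{BHI25}, who extended the results of \cite{SV17} to an exponent built from cycle integrals. The purpose of this paper is to give simpler proofs of the five theorems in the introduction of \cite{BHI25}.

We begin with the definitions. Throughout, $f\not\equiv0$ is a weakly holomorphic modular function for $\SL$ such that $f(e^{it})$ is real and non-negative for $t\in[\pi/3,2\pi/3]$. If $A\in\SL$ is hyperbolic, with attracting fixed point $w_A$ and repelling fixed point $\tilde w_A$, its cycle integral is
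\[
I_f(A):=\int_{\tau_0}^{A\tau_0}f(\tau)\left(\frac1{\tau-\tilde w_A}-\frac1{\tau-w_A}\right)d\tau ,
\]
which does not depend on $\tau_0\in\H$. The expression in parentheses is the kernel $\sqrt D/Q(\tau,1)$ of \cite{BHI25}, written in partial fractions.

Let $T:=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ and $V:=\left(\begin{smallmatrix}1&0\\1&1\end{smallmatrix}\right)$. We identify a finite word in $T,V$ with its product and write $|A|$ for its length. A word containing both letters is called \emph{mixed}; it has positive entries and is hyperbolic. A path in the Farey tree is an infinite word $M_1M_2\ldots$ in $T,V$. The intervals $M_1\cdots M_n([0,\infty])$ shrink to a point $\langle M_1M_2\ldots\rangle\in[0,\infty]$, which depends continuously on the word and is inverted when $T$ and $V$ are exchanged. We have
\[
\langle T^{a_1}V^{a_2}T^{a_3}\ldots\rangle=[a_1;a_2,a_3,\ldots],\qquad
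\langle AAA\ldots\rangle=w_A\quad\text{for mixed }A.
\]
Each $x\in(0,\infty)$ comes from exactly one word that does not end in $TTT\ldots$, called the \emph{expansion} of $x$. It ends in $VVV\ldots$ if and only if $x$ is rational.

\begin{definition}[\cite{BHI25}]
If $x\in(0,\infty)$ has expansion $M_1M_2\ldots$, its \emph{$f$-Lyapunov exponent} is
\[
\Lambda_f(x):=\limsup_{n\to\infty}\frac{\Re(I_f(M_1\cdots M_n))}{n}.
\]
\end{definition}

The first three results are \cite[Theorems 1.4, 1.6 and 1.7]{BHI25}. We write $\phi:=\frac{1+\sqrt5}{2}$ and $\psi:=1+\sqrt2$.

\begin{theorem}\label{thm:inv}
The function $\Lambda_f$ is finite and extends to a $\GL$-invariant function on $\P^1(\R)$ which vanishes on $\P^1(\Q)$.
\end{theorem}

\begin{theorem}\label{thm:quad}
If $x=[a_1;a_2,\ldots,a_r,\overline{b_1,\ldots,b_\ell}]$ with $\ell\ge2$ even, then
\[
\Lambda_f(x)=\frac{\Re(I_f(T^{b_1}V^{b_2}\cdots T^{b_{\ell-1}}V^{b_\ell}))}{b_1+\ldots+b_\ell}>0.
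\]
\end{theorem}

\begin{theorem}\label{thm:range}
We have $\Lambda_f(\P^1(\R))=[0,\Lambda_f(\phi)]$.
\end{theorem}

The other two results concern the Markov irrationalities. Put $X:=TV$ and $Y:=T^2V^2$, so that $w_X=\phi$ and $w_Y=\psi$. Level $0$ of the Farey tree on $[0,1/2]$ is $\{\frac01,\frac12\}$, and each level is obtained from the previous one by inserting $\frac{p+p'}{q+q'}$ between all consecutive fractions $\frac pq<\frac{p'}{q'}$. Every rational number in $[0,1/2]$ eventually appears, in lowest terms. Along the way we define words
\[
W\left(\tfrac01\right):=X,\qquad W\left(\tfrac12\right):=Y,\qquad
W\left(\tfrac{p+p'}{q+q'}\right):=W\left(\tfrac{p'}{q'}\right)W\left(\tfrac pq\right),
\]
which satisfy $|W(p/q)|=2q$. The numbers $w_{W(p/q)}$ form the set $\M$ of \emph{Markov irrationalities}, and we put $\tilde\Lambda_f(p/q):=\Lambda_f(w_{W(p/q)})$. The following are \cite[Theorems 1.8 and 1.9]{BHI25}; strict convexity is not stated there, but is contained in the proof.

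\begin{theorem}\label{thm:markov}
We have $\Lambda_f(\psi)\le\Lambda_f(w)\le\Lambda_f(\phi)$ for all $w\in\M$, and the first inequality is strict if $w\ne\psi$.
\end{theorem}

\begin{theorem}\label{thm:convex}
The function $\tilde\Lambda_f$ has a continuous extension $[0,1/2]\to\R^+$, which is strictly decreasing and strictly convex.
\end{theorem}

Our proofs are simpler than those of \cite{BHI25} in three places. The main one is Theorem \ref{thm:convex}. In \cite[Section 6.2]{BHI25} the cycles of three Markov irrationalities are compared term by term. This requires the exact lengths of their common prefixes and suffixes, four different alignments of the cycles, and a case analysis of partial quotients. We prove instead that
\[
\Re(I_f(AB))<\Re(I_f(A))+\Re(I_f(B))
\]
for \emph{arbitrary} words $A,B$ in $X,Y$ whose fixed points are suitably ordered (Theorem \ref{thm:triangle}). Convexity then follows by cutting a power of a Markov word into two pieces. Secondly, the almost invariance and almost additivity theorems of \cite[Section 2]{BHI25} are replaced by the uniform continuity of one function. This also gives an explicit $x$ for each value of $\Lambda_f$. Thirdly, one concavity statement replaces the five polynomial inequalities in the appendix of \cite{BHI25}.

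\begin{remark}
Several ingredients come from earlier work, although we prove all of them here.
\begin{enumerate}
\item Proposition \ref{prop:formula} is \cite[Proposition 2.15]{BHI25}, and rests on a decomposition of Bengoechea and Imamo\={g}lu \cite{BI19,BI20}. The statement of Lemma \ref{lem:mono} is adapted from \cite[Lemmas 4.2 and 5.3]{BHI25}. The pairing of terms in Section \ref{sec:values}, their grouping in Section \ref{sec:min}, property \eqref{eq:between} and the reduction of convexity to three consecutive fractions are also from \cite{BHI25}.
\item Matsusaka \cite{Mat26} wrote cycle integrals as orbit integrals of a bounded continuous function on a suspension of the Gauss shift, in order to study their distribution. Proposition \ref{prop:average} is in the same spirit.
\item Lemma \ref{lem:twist} is a form of the \emph{twist condition} of ergodic optimization; see Lopes, Oliveira and Thieullen \cite{LOT}. Theorem \ref{thm:triangle} is modelled on the principle, familiar from Aubry--Mather theory and stable norms, that resolving a crossing shortens a curve.
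\item For $f\equiv1$, convexity can also be proved from the recursion for Markov numbers, without hyperbolic geometry; see O'Sullivan \cite{OS26} and the references there. We know of no such recursion for general $f$.
\end{enumerate}
\end{remark}

\subsection{Outline of the paper}
Section \ref{sec:cycle} expresses cycle integrals and $\Lambda_f$ through a single real function $G$. Theorems \ref{thm:inv} and \ref{thm:quad} are deduced in Section \ref{sec:first}. Theorems \ref{thm:range}, \ref{thm:markov} and \ref{thm:convex} are proved in Sections \ref{sec:values}, \ref{sec:min} and \ref{sec:convex}, respectively. The appendix contains the calculus needed for $G$. Only classical facts about continued fractions and the Farey tree are used without proof.

\section{Cycle integrals}\label{sec:cycle}

\subsection{The function $G$}
Consider the measure $d\mu(t):=f(e^{it})\sin(t)\,dt$ on $[\pi/3,2\pi/3]$. It is non-negative and non-zero, and it is invariant under $t\mapsto\pi-t$ because $f(-1/\tau)=f(\tau)$. For $x\in\R$ put
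\[
F(x,t):=\frac{x}{1-2x\cos(t)+x^2}=\frac1{\sin(t)}\Re\left(\frac{ie^{it}}{e^{it}-x}\right),
\qquad G(x):=\int F(x,t)\,d\mu(t).
\]
The function $G$ is smooth, positive on $(0,\infty)$, and satisfies
\begin{equation}\label{eq:sym}
G(-x)=-G(x),\qquad G(1/x)=G(x).
\end{equation}
Setting $G(\infty):=G(0)=0$ makes it continuous on $[0,\infty]$. We also define
\[
\Phi(x):=1+\frac1x,\qquad\Psi(x):=2+\frac1x,\qquad g:=G+G\circ\Phi,\qquad h:=g+G\circ\Psi .
\]
The next lemma is proved in the appendix.

\begin{lemma}\label{lem:mono}
We have $G'<0$ on $(1,\infty)$, $g'<0$ on $[\sqrt2,\infty)$ and $h'<0$ on $[\phi,3]$.
\end{lemma}

\subsection{A sum over rotations}
A mixed word $A=M_1\cdots M_n$ has the \emph{rotations} $A^{(k)}:=M_{k+1}\cdots M_nM_1\cdots M_k$, where $k$ is taken modulo $n$. We put
\[
S(A):=\sum_{k=0}^{n-1}G(w_{A^{(k)}}).
\]
The transpose $A^t$ is obtained by reading $A$ backwards and exchanging $T$ and $V$.

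\begin{prop}\label{prop:formula}
For every mixed word $A$ we have $\Re(I_f(A))=S(A)+S(A^t)$. In particular, $\Re(I_f(A))$ is positive and invariant under rotation, and $\Re(I_f(A^m))=m\,\Re(I_f(A))$ for $m\ge1$.
\end{prop}

\begin{proof}
Let $\gamma$ be the arc of the unit circle in $\H$ from $\rho:=e^{2\pi i/3}$ to $e^{\pi i/3}=T\rho=V\rho$, and let $A_k:=M_1\cdots M_k$. The arcs $A_k\gamma$ with $0\le k<n$ form a path from $\rho$ to $A\rho$. The differential defining $I_f(A)$ pulls back under $A_k$ to the one defining $I_f(B)$, where $B=A_k^{-1}AA_k=A^{(k)}$. Thus the integral over $A_k\gamma$ has real part $G(w_B)-G(\tilde w_B)$. The map $\tau\mapsto-1/\tau$ conjugates $B^{-1}$ to $B^t$, so $\tilde w_B=-1/w_{B^t}$. By \eqref{eq:sym} the real part is therefore $G(w_B)+G(w_{B^t})$. As $B$ runs over the rotations of $A$, its transpose runs over those of $A^t$.
\end{proof}

\subsection{The exponent as an average}
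Let $\Omega:=\{T,V\}^{\Z}$, with the product topology and the shift $(\sigma\omega)_i:=\omega_{i+1}$. The function
\[
\Gamma(\omega):=G(\langle\omega_1\omega_2\ldots\rangle)+G(\langle\omega_0\omega_{-1}\ldots\rangle)
\]
is continuous, non-negative and invariant under exchanging $T$ and $V$. It equals $0$ on constant sequences and $2G(\phi)$ on alternating ones. Write $\Gamma_n:=\sum_{k=0}^{n-1}\Gamma\circ\sigma^k$. By Proposition \ref{prop:formula} and \eqref{eq:sym},
\begin{equation}\label{eq:periodic}
\Re(I_f(A))=\Gamma_n(\omega)\quad\text{if $\omega$ has period $n$ and $A=\omega_1\cdots\omega_n$ is mixed.}
\end{equation}

\begin{prop}\label{prop:average}
Uniformly over all $\omega,\omega'\in\Omega$ which agree in positions $1,\ldots,n$, we have
\begin{equation}\label{eq:local}
\Gamma_n(\omega)-\Gamma_n(\omega')=o(n).
\end{equation}
Consequently, for any $\omega\in\Omega$ such that $\omega_1\omega_2\ldots$ is the expansion of $x\in(0,\infty)$,
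\begin{equation}\label{eq:average}
\Lambda_f(x)=\limsup_{n\to\infty}\frac{\Gamma_n(\omega)}n .
\end{equation}
\end{prop}

\begin{proof}
Let $\delta_m$ be the largest difference between the values of $\Gamma$ at two sequences which agree in the positions $-m<i\le m$. Since $\Omega$ is compact, $\delta_m\to0$. The left-hand side of \eqref{eq:local} has absolute value at most $\sum_{k=0}^{n-1}\delta_{\min\{k,n-k\}}=o(n)$. For \eqref{eq:average}, take $\omega'$ of period $n$ and use \eqref{eq:periodic}.
\end{proof}

\section{Basic properties of $\Lambda_f$}\label{sec:first}

\subsection{Proof of Theorem \ref{thm:inv}}
As $\Gamma$ is bounded, the right-hand side of \eqref{eq:average} is finite. It does not change if we shift $\omega$ or exchange $T$ and $V$, nor, by \eqref{eq:local}, if we alter the letters $\omega_i$ with $i\le0$. If $x$ is rational we may thus replace $\omega$ by a constant sequence, and $\Lambda_f(x)=0$. If $x$ is irrational we see that $\Lambda_f(x)$ depends only on the tail of its continued fraction. By Serret's theorem \cite[Theorem 175]{HW}, two irrationals are $\GL$-equivalent exactly when their continued fractions have a common tail. Hence $\Lambda_f$ is constant on the intersection of each $\GL$-orbit with $(0,\infty)$. Every orbit in $\P^1(\R)$ meets $(0,\infty)$, which gives the extension. \qed

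\subsection{Proof of Theorem \ref{thm:quad}}
For a mixed word $A$, applying \eqref{eq:average} and \eqref{eq:periodic} to the periodic sequence $\ldots AAA\ldots$ gives
\begin{equation}\label{eq:quad}
\Lambda_f(w_A)=\frac{\Re(I_f(A))}{|A|}=\frac{S(A)+S(A^t)}{|A|}>0 .
\end{equation}
The theorem follows because $x$ is $\GL$-equivalent to $w_A$ for $A=T^{b_1}V^{b_2}\cdots V^{b_\ell}$. \qed

\section{The range of $\Lambda_f$}\label{sec:values}

By \eqref{eq:quad} we have $\Lambda_f(\phi)=2G(\phi)$. The upper bound in Theorem \ref{thm:range} comes from the following estimate.

\begin{prop}\label{prop:golden}
Every mixed word $A$ satisfies $S(A)\le|A|\,G(\phi)$.
\end{prop}

\begin{proof}
Let $z_k>1$ be the larger of $w_{A^{(k)}}$ and its reciprocal, so that $S(A)=\sum_kG(z_k)$. Deleting the first letter of an expansion shows that $z_{k+1}$ is the larger of $z_k-1$ and its reciprocal. Hence, if $z_k<\phi$, then $z_{k+1}>\phi$ and $z_k=\Phi(z_{k+1})$, and Lemma \ref{lem:mono} gives
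\[
G(z_k)+G(z_{k+1})=g(z_{k+1})<g(\phi)=2G(\phi).
\]
These pairs $\{k,k+1\}$ are disjoint. Each remaining index has $z_k\ge\phi$, so $G(z_k)\le G(\phi)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:range}}
Propositions \ref{prop:formula} and \ref{prop:golden} give $0\le\Lambda_f\le\Lambda_f(\phi)$, and the two bounds are attained at $1$ and $\phi$. Given $\theta\in(0,1)$, let $x$ be the irrational number with expansion $B_1B_2B_3\ldots$, where
\[
B_m:=(TV)^{\lfloor\theta m\rfloor}\,V^{2m-2\lfloor\theta m\rfloor}.
\]
Use \eqref{eq:local} to compare the first factor with an alternating sequence and the second with a constant one. This shows that the $2m$ positions of $B_m$ contribute $2m\theta\Lambda_f(\phi)+o(m)$ to the sum in \eqref{eq:average}. An incomplete last block contributes only $O(\sqrt n)$ to $\Gamma_n$. Therefore $\Lambda_f(x)=\theta\Lambda_f(\phi)$. \qed

\section{The lower bound on Markov irrationalities}\label{sec:min}

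For a word $A=M_1\cdots M_n$ in $T,V$ and $x>0$ define
\[
c_A(x):=G(x)+G(M_nx)+\ldots+G(M_2\cdots M_nx),
\]
with $c_A:=0$ for the empty word. Then
\begin{equation}\label{eq:cocycle}
c_{AB}=c_A\circ B+c_B,\qquad\text{and}\qquad S(A)=c_A(w_A)\quad\text{for mixed }A.
\end{equation}

Let $\W$ be the set of non-empty words in $X,Y$, and let $J:=[\phi,\psi]$. A mixed word $A$ acts on $(0,\infty)$ as an increasing map which moves every $x\ne w_A$ strictly towards $w_A$. Hence $X$ and $Y$ map $J$ into itself, and $w_A\in J$ for all $A\in\W$. Since $X$ and $Y$ are symmetric matrices, transposition acts on $\W$ by reversing the order of the letters $X,Y$.

As maps, $X=\Phi\circ\Phi$ and $Y=\Psi\circ\Psi$. Moreover $Vx=1/\Phi(x)$, $V^2x=1/\Psi(x)$ and $TV^2x=\Phi(\Psi(x))$, so
\begin{equation}\label{eq:letters}
c_X=g,\qquad c_Y=g+g\circ\Psi=h+G\circ\Phi\circ\Psi .
\end{equation}
The map $\Phi\circ\Psi$ is increasing with values in $(1,\infty)$. Thus Lemma \ref{lem:mono} shows that
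\begin{equation}\label{eq:decreasing}
c_X'<0\quad\text{and}\quad c_Y'<0\quad\text{on }J.
\end{equation}

\subsection{Proof of Theorem \ref{thm:markov}}
Let $A\in\W$. By \eqref{eq:cocycle}, $S(A)$ is a sum of values of $c_X$ and $c_Y$ at points of $J$, one for each letter $X$ or $Y$ of $A$, and one of these points is $w_A$. We have $c_X(\psi)=g(\psi)$ and $c_Y(\psi)=2g(\psi)$. So \eqref{eq:decreasing} gives $S(A)\ge\frac12|A|\,g(\psi)$, strictly if $w_A\ne\psi$. Applying this to $A$ and $A^t$ in \eqref{eq:quad}, we obtain $\Lambda_f(w_A)\ge g(\psi)=\Lambda_f(\psi)$, strictly if $w_A\neq\psi$. The upper bound is part of Theorem \ref{thm:range}. \qed

\section{Convexity and continuity of $\tilde\Lambda_f$}\label{sec:convex}

\subsection{A twist condition}
The key observation is that a word ending in $Y$ always has a larger derivative $c'$ than a word ending in $X$.

\begin{lemma}\label{lem:twist}
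Let $P,Q$ be possibly empty words in $X,Y$. Then $c_{PY}'-c_{QX}'\ge(h\circ\Psi)'>0$ on $J$.
\end{lemma}

\begin{proof}
The decreasing maps $\Phi$ and $\Psi$ send $J$ into $[\sqrt2,\phi]$ and $[\psi,3]$, respectively. By Lemma \ref{lem:mono}, $(g\circ\Phi)'$ and $(h\circ\Psi)'$ are therefore positive on $J$. Suppose that a word $P$ satisfies $G'\le c_P'\le0$ on $J$, as the empty word does. Then \eqref{eq:cocycle}, \eqref{eq:letters} and \eqref{eq:decreasing} give, on $J$,
\begin{align*}
G'&<(G+g\circ\Phi)'=(c_X+G\circ X)'\le c_{PX}'\le c_X'=g',\\
g'&<(g+h\circ\Psi)'=(c_Y+G\circ Y)'\le c_{PY}'\le c_Y'<0 .
\end{align*}
So $PX$ and $PY$ satisfy the same assumption as $P$, and by induction both lines hold for every word. In particular $c_{QX}'\le g'$ and $c_{PY}'\ge g'+(h\circ\Psi)'$.
\end{proof}

\subsection{A triangle inequality for cycle integrals}
For $A,B\in\W$ we write
\[
B\prec A\quad\text{if}\quad w_B<w_A\ \text{ and }\ w_{B^t}<w_{A^t}.
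\]
If $w_B<w_A$, then $AB$ and $BA$ map $[w_B,w_A]$ into its interior, which therefore contains $w_{AB}$ and $w_{BA}$. Applying this to the transposes as well, we find that
\begin{equation}\label{eq:between}
B\prec A\quad\Longrightarrow\quad B\prec AB\prec A\ \text{ and }\ B\prec BA\prec A .
\end{equation}

\begin{theorem}\label{thm:triangle}
If $A,B\in\W$ and $B\prec A$, then $\Re(I_f(AB))<\Re(I_f(A))+\Re(I_f(B))$.
\end{theorem}

\begin{proof}
We also have $B^t\prec A^t$, and $(AB)^t$ is a rotation of $A^tB^t$. By Proposition \ref{prop:formula} it is thus enough to prove that $S(AB)<S(A)+S(B)$.

Put $x:=w_{BA}$ and $y:=w_{AB}$. Then $y=Ax$ and $x=By$, and $x<y$ because $x<w_A$. By \eqref{eq:cocycle} we have $S(AB)=c_A(x)+c_B(y)$. Expanding $c_{A^{n+1}}(x)$ in two ways gives
\[
c_{A^n}(y)-c_{A^n}(x)=c_A(A^nx)-c_A(x)\longrightarrow S(A)-c_A(x)\qquad(n\to\infty).
\]
In the same way $c_{B^n}(x)-c_{B^n}(y)\to S(B)-c_B(y)$. Adding the two limits yields the exact formula
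\begin{equation}\label{eq:defect}
S(A)+S(B)-S(AB)=\lim_{n\to\infty}\int_x^y(c_{A^n}-c_{B^n})'(u)\,du .
\end{equation}

Since $X(J)\subset(1,2)$ and $Y(J)\subset(2,3)$, the values of infinite words in $X,Y$ are ordered lexicographically, with $X$ before $Y$. As $w_{B^t}<w_{A^t}$, at the first place where $A^tA^t\ldots$ and $B^tB^t\ldots$ differ, the former has $Y$ and the latter has $X$. Reading backwards, there is a fixed, possibly empty, word $E$ in $X,Y$ such that $A^n=P_nYE$ and $B^n=Q_nXE$ for all large $n$, with $P_n,Q_n$ words in $X,Y$. Then
\[
c_{A^n}-c_{B^n}=(c_{P_nY}-c_{Q_nX})\circ E .
\]
By Lemma \ref{lem:twist}, the integrand in \eqref{eq:defect} is at least $(h\circ\Psi\circ E)'$, which is positive and independent of $n$. So the limit is positive.
\end{proof}

\subsection{Proof of Theorem \ref{thm:convex}}
Let $\frac{p_1}{q_1}<\frac{p_2}{q_2}<\frac{p_3}{q_3}$ be consecutive in some level of the Farey tree. The middle fraction was inserted $k\ge0$ levels earlier, between a left and a right neighbor whose words we call $L$ and $R$. By construction
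\[
W(p_2/q_2)=C:=RL,\qquad W(p_1/q_1)=C^kL,\qquad W(p_3/q_3)=RC^k,
\]
and $(p_1+p_3,q_1+q_3)=(2k+1)(p_2,q_2)$. Starting from $X\prec Y$, repeated use of \eqref{eq:between} gives first $L\prec C\prec R$ and then $LC^k\prec C\prec C^kR$. Hence Theorem \ref{thm:triangle} applies to the factorization
\[
C^{2k+1}=(C^kR)(LC^k).
\]
The two factors are rotations of $W(p_3/q_3)$ and $W(p_1/q_1)$. By Proposition \ref{prop:formula} and \eqref{eq:quad}, we obtain
\[
(q_1+q_3)\,\tilde\Lambda_f\left(\frac{p_2}{q_2}\right)<q_1\,\tilde\Lambda_f\left(\frac{p_1}{q_1}\right)+q_3\,\tilde\Lambda_f\left(\frac{p_3}{q_3}\right).
\]
Since $\frac{p_2}{q_2}$ is the mean of $\frac{p_1}{q_1}$ and $\frac{p_3}{q_3}$ with weights $q_1$ and $q_3$, the slopes of $\tilde\Lambda_f$ between consecutive points of a level are strictly increasing. Any three rationals in $[0,1/2]$ lie in a common level, so $\tilde\Lambda_f$ is strictly convex on $[0,1/2]\cap\Q$. By Theorem \ref{thm:markov} its minimum is at $1/2$, hence it is strictly decreasing there.

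By convexity $\tilde\Lambda_f$ is Lipschitz on the rationals of each compact subinterval of $(0,1/2)$, so it extends continuously to $(0,1/2)$. The resulting function on $[0,1/2]$ is convex and non-increasing. Both properties are strict, because they are strict on a dense set. The function lies between its minimum $\tilde\Lambda_f(1/2)>0$ and its chord over $[0,1/2]$, so it is positive, and continuous at $1/2$. Finally, $W(\frac1{n+2})=YX^n$, and \eqref{eq:periodic} and \eqref{eq:local} give $\Re(I_f(YX^n))=2n\Lambda_f(\phi)+o(n)$. Thus $\tilde\Lambda_f(\frac1{n+2})\to\tilde\Lambda_f(0)$, and monotonicity gives continuity at $0$. \qed

\section*{Appendix: Proof of Lemma \ref{lem:mono}}

We first show that $G$ is concave on $[0,1]$. For $s\in[0,1]$ put $c:=2\cos(t)\in[-1,1]$, $r:=3s-s^3$ and $v:=1+s^2$. Then
\[
\partial_sF(s,t)=\frac{1-s^2}{(v-cs)^2},\qquad\partial_s^2F(s,t)=-\frac{2(r-c)}{(v-cs)^3}.
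\]
Replacing $t$ by $\pi-t$ changes the sign of $c$, so
\[
\partial_s^2\big(F(s,t)+F(s,\pi-t)\big)=-4\,\frac{rv(v^2+3c^2s^2)-c^2s(3v^2+c^2s^2)}{(v^2-c^2s^2)^3}.
\]
The numerator of the fraction is non-negative because $rv=s(3+2s^2-s^4)\ge3s$ and $c^2\le1$. By the symmetry of $\mu$, it follows that $G''\le0$ on $[0,1]$.

Now for $x>1$ put
\[
K(x):=-x^2G'(x)=G'(1/x)=(x^2-1)\int F(x,t)^2\,d\mu(t).
\]
The last expression shows that $G'(x)<0$. It also shows that $K(x)/(x^2-1)$ is decreasing, since $F(x,t)$ is positive and decreasing for $x>1$. By concavity, $K(x)=G'(1/x)$ is non-decreasing. As $|G'(y)|=K(y)/y^2$, these two facts give, for $x,y>1$,
\[
\text{(a)}\quad|G'(y)|\le\frac{K(x)}{y^2}\ \text{ if }y\le x,\qquad\qquad
\text{(b)}\quad|G'(y)|<\frac{K(x)}{x^2-1}\ \text{ if }y\ge x .
\]
We insert these bounds in
\[
x^2g'(x)=-K(x)+|G'(\Phi(x))|,\qquad x^2h'(x)=-K(x)+|G'(\Phi(x))|+|G'(\Psi(x))| .
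\]
If $x\ge\phi$, then $\Phi(x)\le x$ and (a) gives $g'(x)<0$. If $\sqrt2\le x\le\phi$, then $\Phi(x)\ge x$ and (b) gives $g'(x)<0$. If $\phi\le x\le\psi$, then $\Phi(x)\le x\le\Psi(x)$, so
\[
\frac{x^2h'(x)}{K(x)}<-1+\frac{x^2}{(x+1)^2}+\frac1{x^2-1}=-\frac{2(x^2-x-1)}{(x+1)^2(x-1)}\le0 .
\]
Finally, if $\psi\le x\le3$, then $\frac43\le\Phi(x)\le x$ and $2\le\Psi(x)\le x$, and (a) gives
\[
\frac{x^2h'(x)}{K(x)}\le-1+\frac9{16}+\frac14<0 .
\]
This covers all the ranges in the lemma. \qed

\end{document}
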